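# Pronormality of the subgroups of odd index in finite simple linear and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subgroup $H$ of a group $G$ is *pronormal* if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for every $g\in G$. In 2012 Vdovin and Revin conjectured that the subgroups of odd index in finite simple groups are pronormal. The conjecture turned out to be false. Kondrat'ev, Maslova and Revin then determined which simple groups satisfy it, apart from $L_n(q)$ and $U_n(q)$ with $q$ odd and $n$ not a power of $2$. We give an arithmetic criterion for these groups, which completes the classification. We also solve the same problem for direct products of simple groups, and prove that the solvable $\pi$-submaximal subgroups of odd index in these linear and unitary groups are always pronormal.

**Key words:** pronormal subgroup, odd index, simple linear group, simple unitary group, $\pi$-submaximal subgroup.

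## 1. Introduction

All groups are finite, and $\pi$ is a set of primes. For a prime $r$, the $r$-part of a positive integer $k$ is denoted by $k_r$. We write $G\in\mathscr P$ if every subgroup of odd index in $G$ is pronormal.

Normal, maximal and Sylow subgroups are pronormal, and so are the Hall subgroups of solvable groups. Vdovin and Revin [17] proved that the Hall subgroups of simple groups are pronormal, and conjectured that all simple groups belong to $\mathscr P$. The question also arises in Wielandt's program on $\pi$-maximal subgroups, see [5]. A subgroup of $X$ is *$\pi$-submaximal* if it is the intersection of $X$ with a $\pi$-maximal subgroup of some group in which $X$ is subnormal. Guo and Revin [4] proved that such subgroups are pronormal in the minimal nonsolvable groups. In general, relatively maximal subgroups of simple groups need not be pronormal [14].

The conjecture was confirmed in [9] for all simple groups other than the following, where $q$ is odd:

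- $PSp_{2n}(q)$ with $q\equiv\pm3\pmod 8$;
- $E_6(q)$ and ${}^2E_6(q)$;
- $L_n(q)$ and $U_n(q)$ with $n$ not a power of $2$.

Symplectic counterexamples were then found in [10], which led to the following problem.

**Problem 1** (Kondrat'ev, Maslova, Revin; see [12]). *Determine the finite simple groups that belong to $\mathscr P$.*

The first two families were settled in [11] and [13]. For the third, the closest work is that of Guo, Maslova and Revin [3], who constructed series of nonpronormal subgroups of odd index. As far as we know, no criterion has been obtained for this family. We give one, and so complete the solution of Problem 1. The first step is a reduction valid in every group.

**Proposition 1.** *Let $T$ be a Sylow $2$-subgroup of $G$ and $N=N_G(T)$.*

1. *A subgroup $H\ge T$ is pronormal in $G$ if and only if for every $g\in N$ there is $a\in N\cap\langle H,H^g\rangle$ with $H^a=H^g$.*
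2. *$G\in\mathscr P$ if and only if every subgroup of $N/T$ is pronormal in $N/T$ and every subgroup $K\ge T$ with $K=\langle T^K\rangle$ is pronormal in $G$.*

Statement (1) is known, see [17].

**Theorem 1.** *Let $S=L_n^\varepsilon(q)$, where $q=p^f$ is odd and $n\ge3$ is not a power of $2$. Then $S$ has a nonpronormal subgroup of odd index if and only if the conditions in some row of Table 1 below hold.*

For example, for odd $q$ we have $L_3(q)\in\mathscr P$ exactly when $f$ is a power of $2$ and $q\not\equiv1\pmod{36}$.

The next statement extends a theorem of Maslova and Revin [16] on products of symplectic groups.

**Corollary 1.** *Let $S_1,\dots,S_k$ be nonabelian simple groups with Sylow $2$-subgroups $P_1,\dots,P_k$. Then $S_1\times\dots\times S_k\in\mathscr P$ if and only if*

1. *$S_i\in\mathscr P$ for all $i$, and*
2. *whenever $S_i$ is $J_1$ or a Ree group ${}^2G_2(3^{2l+1})$, the index $|N_{S_j}(P_j):P_j|$ is prime to $7$ for all $j\ne i$.*

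Many of the nonpronormal subgroups cannot be submaximal.

**Theorem 2.** *Let $S$ be as in Theorem 1, and let $H$ be a $\pi$-submaximal subgroup of odd index in $S$. Suppose that $H$ is solvable, or that $f$ is a power of $2$ and $(\varepsilon,q)\ne(-,5)$. Then $H$ is pronormal in $S$.*

The proof of Theorem 2 adapts an argument from [4], and that of Theorem 1 has parallels with [4, Proposition 2 and Section 4]. There a nilpotent normal subgroup is factored out, and the subgroup is located inside a known maximal subgroup, where it is usually a Hall subgroup. In the exceptional cases the conjugating element is moved into a Sylow normalizer. For subgroups of odd index this last move is always available. What is lost is the Hall property, which made the nilpotent normal subgroup harmless. Rows 1 and 2 of Table 1 record when this loss matters, and rows 3–5 come from primitive overgroups. For the submaximal subgroups in Theorem 2 the Hall property can be recovered.

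Examples built from wreath products and from subfields occur in [3, 10, 13, 18]. We prove all the examples we need but claim no priority for them. The main point is that the list is complete. Our results depend on the classification of finite simple groups, through Lemma 2.3 and, for Corollary 1, through [8].

### 1.1. Notation in Table 1

- $L_n^+(q)=PSL_n(q)$ and $L_n^-(q)=PSU_n(q)$. The sign $\varepsilon$ also stands for $\pm1$.
- $q_0=p^{f_2}$. Thus $q=q_0$ exactly when $f$ is a power of $2$.
- $t$ is the number of ones in the binary expansion of $n$.
- $m\preceq n$ means that every power of $2$ in the binary expansion of $m$ occurs in that of $n$.
- A row holds if all its conditions hold for some positive integer $m\preceq n$ and some odd prime $r$.

**Table 1.** *Nonpronormal subgroups of odd index in $L_n^\varepsilon(q)$.*

| | $\varepsilon$ | Conditions | Built from |
|---|---|---|---|
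| 1 | $\pm$ | $r$ divides $m$ and $q-\varepsilon$; either $m$ is even or $q\equiv\varepsilon\pmod4$; either $m<n$ or $(q-\varepsilon)_r>n_r$ | a wreath product |
| 2 | $+$ | $q\ne q_0$; either $t\ge3$ or $(q-1)/(q_0-1)$ does not divide $n$ | a unipotent group over $\mathbb F_{q_0}$ |
| 3 | $-$ | $m<n$; $r$ divides $m$; $(q+1)_r>(q_0+1)_r$ | $SU_m(q_0)$ |
| 4 | $-$ | $r$ divides $n$ and $f$; $(q+1)_r>n_r(q_0+1)_r$ | $SU_n(q_0)$ |
| 5 | $-$ | $q_0=5$; $n\equiv3\pmod4$; either $n>3$ or $3$ divides $f$ | $3.M_{10}$ |

## 2. Preliminaries

Let $n,q,\varepsilon$ be as in Theorem 1, and put $G=SL_n^\varepsilon(q)$. Let $\mathcal Q$ be the set of numbers $q_0^e$ with $e$ dividing $f/f_2$. For $s\in\mathcal Q$, let $\mathbb F(s)$ be the field of order $s$ if $\varepsilon=+$, and of order $s^2$ if $\varepsilon=-$. The natural module is $V=\mathbb F(q)^n$. In the unitary case its standard basis is orthonormal.

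Since $q$ is an odd power of $s$, the matrices of $GL_m^\varepsilon(q)$ with entries in $\mathbb F(s)$ form a subgroup $GL_m^\varepsilon(s)$ of odd index. For $m\ge3$, the normalizer of $SL_m^\varepsilon(s)$ in $GL^\varepsilon_m(q)$ is the product of $GL_m^\varepsilon(s)$ and the scalars [7, §4.5].

Let $\Lambda(s)$ be the subgroup of elements of odd order in the cyclic group $GL_1^\varepsilon(s)$ of order $s-\varepsilon$. Put $\Lambda=\Lambda(q)$, so that $\Lambda\cap\mathbb F(s)=\Lambda(s)$. We identify elements of $\Lambda$ with scalar matrices. We write $\Lambda^m$ for the group of $m$-th powers and $\Lambda_r$ for the Sylow $r$-subgroup. We use the standard identity
$$(u^e+1)_r=(u+1)_r\,e_r\qquad(e\text{ odd},\ r\text{ an odd prime dividing }u+1).\tag{1}$$

Write $n=d_1+\dots+d_t$ with distinct powers $d_i$ of $2$, and split $V=V_1\oplus\dots\oplus V_t$ into coordinate subspaces of these dimensions. Put $\ell_0=1$ if $q\equiv\varepsilon\pmod 4$, and $\ell_0=2$ otherwise. Fix a Sylow $2$-subgroup $P$ of $GL^\varepsilon_{\ell_0}(q_0)$. Let $T_i$ be the wreath product of $P$ with a Sylow $2$-subgroup of $\mathrm{Sym}_{d_i/\ell_0}$. If $d_i<\ell_0$, let $T_i=\{\pm1\}$ instead.

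**Lemma 2.1** (see [1]). *The group $T_1\times\dots\times T_t$ is a Sylow $2$-subgroup of $GL_n^\varepsilon(q)$. Each $T_i$ is irreducible on $V_i$, and its normalizer in $GL^\varepsilon_{d_i}(q)$ is $T_i\times\Lambda$.*

Let $W$ be a sum of some of the $V_i$. We call $W$ *compound* if it has at least two summands. The dimensions of compound subspaces are precisely the numbers $m\preceq n$ that are not powers of $2$. We write $GL(W)$ and $SL(W)$ for the linear or unitary groups on $W$, acting trivially on the other $V_i$, and use the following notation.

- $\hat T_W=\prod_{V_i\le W}T_i$ and $T_W^0=\hat T_W\cap SL(W)$.
- $\hat A_W(s)$ is the group of maps that act on each $V_i\le W$ as a scalar from $\Lambda(s)$, and $\hat A_W=\hat A_W(q)$.
- $T=T_V^0$ and $A=\hat A_V\cap G$. Thus $T$ is a Sylow $2$-subgroup of $G$.
- $T_W$ is the group induced by $T$ on $W$.

The determinant maps $T_i$ onto the Sylow $2$-subgroup of $GL_1^\varepsilon(q)$, and maps $\hat A_{V_i}(s)$ onto $\Lambda(s)$. Hence, if $W\ne V$, then $T_W=\hat T_W$ and $A$ induces the whole of $\hat A_W$ on $W$.

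**Lemma 2.2.** *Let $W$ be compound. Then the $T_W^0$-submodules of $W$ are the sums of subspaces $V_i\le W$, and $N_{GL(W)}(T_W^0)=\hat T_W\times\hat A_W$. In particular, $N_G(T)=T\times A$.*

*Proof.* The group $T_W^0$ induces $T_i$ on each $V_i\le W$. So these $V_i$ are irreducible submodules of distinct dimensions, which gives the first statement. The normalizer therefore fixes each $V_i$ and normalizes each $T_i$, and Lemma 2.1 applies. $\square$

**Lemma 2.3** (see [15] and [6]). *Let $s$ be odd, and let $m\ge3$ not be a power of $2$. Let $SL_m^\varepsilon(s)\le X\le GL_m^\varepsilon(s)$ with $X/SL_m^\varepsilon(s)$ a $2$-group. If $M\ge Z(X)$ is a maximal subgroup of odd index in $X$, then one of the following holds:*

1. *$M$ is reducible;*
2. *$M$ preserves a decomposition of the natural module into at least two subspaces of equal dimension, which is orthogonal if $\varepsilon=-$;*
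3. *$M$ normalizes a $GL_m^\varepsilon(s)$-conjugate of $SL_m^\varepsilon(s_1)$, where $s=s_1^c$ for an odd prime $c$;*
4. *$(\varepsilon,m,s)=(-,3,5)$ and $M/Z(X)\cong M_{10}$.*

**Lemma 2.4** (see [2]). *The group $U_3(5)$ has three classes of maximal subgroups $M_{10}$, and $PGU_3(5)$ permutes them transitively. The preimage of such a subgroup in $SU_3(5)$ contains the perfect group $3.A_6$. Every proper subgroup of odd index in $M_{10}$ is a Sylow $2$-subgroup.*

When $\varepsilon=-$, $q_0=5$ and $\dim W=3$, we fix such a preimage $Y\le SU_3(5)$ containing $T_W^0$.

**Lemma 2.5.** *Let $k\ge3$, let $r$ be an odd prime, and let $D=(\mathbb Z/r^a\mathbb Z)^k$ be the permutation module for $\mathrm{Sym}_k$. Let $D_0$ consist of the vectors with sum zero, and $C$ of the constant vectors. If $r\nmid k$ or $r^a\mid k$, then $D_0/(D_0\cap C)$ has no trivial composition factor.*

*Proof.* The module $\mathbb F_r^k$ has one trivial composition factor if $r\nmid k$, and two if $r\mid k$. So $D$ has $a$ or $2a$ of them, respectively. The quotient $D/D_0$ accounts for $a$. If $r^a\mid k$, then $C\le D_0$ accounts for another $a$. $\square$

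**Lemma 2.6.** *Let $W$ be compound of dimension $m$, and let $u\in\mathcal Q$. Suppose that $L\le GL_m^\varepsilon(u)$ is irreducible on $W$, that $h\in\hat A_W$, and that $L^h\le GL_m^\varepsilon(u)$. Then $h\in\Lambda\hat A_W(u)$.*

*Proof.* Let $h$ act on $V_i$ as $\lambda_i$. If some element of $L$ has a nonzero entry in the block $(i,j)$, then $\lambda_i^{-1}\lambda_j\in\mathbb F(u)$. By irreducibility, such pairs connect all the summands of $W$. So all the ratios $\lambda_i^{-1}\lambda_j$ lie in $\Lambda(u)$. $\square$

**Lemma 2.7** (see [4, Lemmas 2.6 and 2.8]). *In a $\pi$-separable group the $\pi$-maximal subgroups are $\pi$-Hall subgroups and are all conjugate. A subgroup $H$ of a nonabelian simple group $S$ is $\pi$-submaximal if and only if $H=S\cap\Gamma$ for a $\pi$-maximal subgroup $\Gamma$ of $\operatorname{Aut}(S)$.*

## 3. Proof of Proposition 1

In this section $G$ is an arbitrary group.

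(1) Suppose that $H$ is pronormal and $g\in N$. Choose $y\in\langle H,H^g\rangle$ with $H^y=H^g$. Both $T$ and $T^y$ are Sylow subgroups of $H^g$, so $T^{yh}=T$ for some $h\in H^g$. Take $a=yh$.

Conversely, let $x\in G$ and $J=\langle H,H^x\rangle$. There is $y\in J$ with $T^{xy}=T$. Then $g=xy\in N$ and $H^g\le J$. By hypothesis $H$ is conjugate in $J$ to $H^g$, and hence to $H^x$.

(2) The conditions are clearly necessary. Assume that they hold, and let $H\ge T$. Put $K=\langle T^H\rangle$ and $B=N_H(T)$. Then $K=\langle T^K\rangle$, and $H=KB$ by the Frattini argument.

Let $g\in N$ and $J=\langle H,H^g\rangle$. By (1) there is $a\in N\cap J$ with $K^a=K^g$. The element $h=ga^{-1}\in N$ normalizes $K$, and $H^h=KB^h\le J$. Choose $x\in\langle B,B^h\rangle$ with $B^x=B^h$. Then $x\in N\cap J$ and $x$ normalizes $K$. Therefore $H^x=H^h$ and $H^{xa}=H^g$, so (1) applies. $\square$

## 4. Proof of Theorem 1

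We return to $G=SL_n^\varepsilon(q)$, and put $Z=Z(G)$. Let $\mathcal K$ be the set of subgroups $K$ with $T\le K\le G$ and $K=\langle T^K\rangle$. We first note that
$$S\in\mathscr P\iff G\in\mathscr P\iff\text{every }K\in\mathcal K\text{ is pronormal in }G.\tag{2}$$
The second equivalence is Proposition 1(2), since $A$ is abelian. Clearly $G\in\mathscr P$ implies $S\in\mathscr P$. If $S\in\mathscr P$ and $K\in\mathcal K$, then $KZ$ is pronormal. Since $K$ is the subgroup generated by the $2$-elements of $KZ$ and $Z$ is central, $K$ is pronormal as well.

The rest of the proof has three parts. Section 4.1 describes the members of $\mathcal K$. Section 4.2 constructs a nonpronormal subgroup for each row of Table 1. Section 4.3 shows that $G\in\mathscr P$ if no row holds.

### 4.1. The overgroups of a Sylow 2-subgroup

**Proposition 4.1.** *Let $K\in\mathcal K$. There is a decomposition $V=W_1\oplus\dots\oplus W_c$ into sums of subspaces $V_i$ such that $K=(K\cap R)L$, where*

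- *$L\in\mathcal K$ fixes each $W_j$ and acts irreducibly on it;*
- *$R=1$ if $\varepsilon=-$, and $R$ is the unipotent radical of the stabilizer of the flag $W_1<W_1\oplus W_2<\cdots$ if $\varepsilon=+$.*

*Proof.* By Lemma 2.2, the terms of a $K$-composition series of $V$ are sums of subspaces $V_i$. This defines the $W_j$. If $\varepsilon=-$, then $K$ also fixes the orthogonal complements of these terms, and we take $L=K$.

Let $\varepsilon=+$ and $U=K\cap R$. At most one $V_i$ has odd dimension. So if a map $e$ acts as $\pm1$ on every $V_i$, then $e\in T$ or $-e\in T$. Let $E$ be the group of elements of $T$ that act as $\pm1$ on every $W_j$. The centralizer of $E$ in $GL(V)$ is then $\prod_jGL(W_j)$.

We have $[K,E]\le U$, so $UE\trianglelefteq K$. By the Frattini argument, $K=UN_K(E)=UC_K(E)$. Put $L=C_K(E)$. It contains $T$ and is isomorphic to $K/U$, so $L\in\mathcal K$. It acts on each $W_j$ as $K$ acts on the corresponding composition factor. $\square$

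**Proposition 4.2.** *Let $L\in\mathcal K$ fix a compound subspace $W$ and the sum of the remaining $V_i$. Let $L_W$ be the group induced on $W$. Then $L_W\cap SL(W)\le L$. In particular, $L_W\cap\hat A_W\le L$.*

*Proof.* Since $T_W^0\le L$, the group $L$ contains the normal closure $X$ of $T_W^0$ in $L_W$. By the Frattini argument and Lemma 2.2, $L_W/X$ is a section of the nilpotent group $\hat T_W\times\hat A_W$. It is generated by $2$-elements, so it is a $2$-group. Hence $L_W=XT_W$ and $L_W\cap SL(W)=X$. Finally, $\det L_W$ is a $2$-group, so the elements of odd order in $L_W$ lie in $SL(W)$. $\square$

We call a subgroup of $GL(W)$ *imprimitive* if it preserves a decomposition as in Lemma 2.3(2).

**Proposition 4.3.** *Let $W$ be compound of dimension $m$. Let $L\le GL(W)$ be irreducible, with $T_W\le L=\langle T_W^L\rangle$. If $L$ is imprimitive, then*

(I) *$L$ induces $\mathrm{Sym}_k$, $k\ge3$, on the summands of a decomposition $W=U_1\oplus\dots\oplus U_k$, which is orthogonal if $\varepsilon=-$. The common dimension $\ell$ of the $U_j$ is a power of $2$, and $\ell\ge\ell_0$. The elements of $\hat A_W$ act as scalars on each $U_j$.*

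*Otherwise, for some $b\in\hat A_W$, one of the following holds:*

(II) *$L=(SL_m^\varepsilon(s)T_W)^b$ with $s\in\mathcal Q$;*

(III) *$\varepsilon=-$, $q_0=5$, $m=3$ and $L=(YT_W)^b$.*

*Proof.* Suppose that $L$ is imprimitive, and take a decomposition with $k\ge2$ minimal. Then $L$ permutes the summands primitively. The stabilizer $M=GL_\ell^\varepsilon(q)\wr\mathrm{Sym}_k$ contains $T_W^0$ and has elements of every determinant, so it has odd index in $GL(W)$.

Let $\ell=\ell_1+\dots+\ell_c$ be the binary expansion. The group $GL(W)$ contains $\prod_j(GL^\varepsilon_{\ell_j}(q)\wr\mathrm{Sym}_k)$, whose order has $2$-part $|M|_2\,(k!)_2^{c-1}$. Hence $c=1$. If $\ell=1$ and $\ell_0=2$, then $|GL_2^\varepsilon(q)|_2>|GL_1^\varepsilon(q)\wr\mathrm{Sym}_2|_2$, and so $M$ has even index by Lemma 2.1. Thus $\ell\ge\ell_0$. Also $k\ge3$, because $m$ is not a power of $2$.

The group $M\cap SL(W)$ maps onto $\mathrm{Sym}_k$. So the image of its Sylow $2$-subgroup $T_W^0$ contains a transposition. A primitive group containing a transposition is symmetric, so $L$ induces $\mathrm{Sym}_k$. The sum of the $U_j$ over a $T_W^0$-orbit is a submodule whose dimension is a power of $2$. By Lemma 2.2 it is one of the $V_i$. This proves (I).

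Now suppose that $L$ is not imprimitive. Choose $s\in\mathcal Q$ minimal such that some $\hat A_W$-conjugate of $L$ lies in $GL_m^\varepsilon(s)$, and replace $L$ by this conjugate. Then $L\le X=SL_m^\varepsilon(s)T_W$. If $LZ(X)=X$, then $L\ge X'\ge SL_m^\varepsilon(s)$, and (II) holds. Otherwise $LZ(X)$ lies in a maximal subgroup $M$ of $X$ that satisfies (3) or (4) of Lemma 2.3.

In case (3), $L$ normalizes $SL_m^\varepsilon(s_1)^y$ for some $y\in GL_m^\varepsilon(s)$, where $s_1\in\mathcal Q$ and $s_1<s$. The normalizer of this group contains $GL_m^\varepsilon(s_1)^y$ as a normal subgroup of odd index. Since $L$ is generated by $2$-elements, $L\le GL_m^\varepsilon(s_1)^y$. By Sylow's theorem in $SL_m^\varepsilon(s_1)^y$, we may assume that $y$ normalizes $T_W^0$. By Lemma 2.2 and the inclusion $\hat T_W\le GL_m^\varepsilon(s_1)$, we may then take $y\in\hat A_W$. This contradicts the choice of $s$.

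In case (4), $M=(YT_W)^y$ with $y\in GU_3(5)$, by Lemma 2.4. Here $\hat T_W=T_W^0\times\{\pm1\}$ normalizes $Y$, so the same argument allows us to take $y\in\hat A_W$. Since $T_WZ(X)$ is reducible, Lemma 2.4 gives $LZ(X)=M$. So $L$ contains $3.A_6$ and $T_W$, and therefore $L=M$. $\square$

### 4.2. The nonpronormal subgroups

**Proposition 4.4.** *If a row of Table 1 holds, then $G\notin\mathscr P$.*

*Proof.* We start with a general remark. Suppose that $W$ is compound, $T_W\le L\le SL(W)T_W$ and $h\in\hat A_W$, and that

$(*)$ $L$ and $L^h$ are not conjugate in $\langle L,L^h\rangle$; moreover, $\det h\in\Lambda^n$ if $W=V$.

Then $G\notin\mathscr P$. Indeed, let $W'$ be the sum of the remaining $V_i$, and put $H=(L\times\hat T_{W'})\cap G$. This group contains $T$ and induces $L$ on $W$. Some $g\in A$ acts on $W$ as a scalar multiple of $h$. Restriction to $W$ shows that $H$ and $H^g$ are not conjugate in $\langle H,H^g\rangle$.

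*Row 1.* Take $W$ of dimension $m$, and put $k=m/\ell_0$. Let $L=P\wr\mathrm{Sym}_k$ if $W\ne V$, and $L=(P\wr\mathrm{Sym}_k)\cap G$ if $W=V$. Let $\omega\in\Lambda$ have order $r$. Let $D$ consist of the maps that act as powers of $\omega$ on each of the $k$ summands, and put $D_0=D\cap SL(W)$. Then $L$ normalizes $D$, and $L\cap D=1$.

Let $h\in D$ act as $\omega$ on one $V_i\le W$ and trivially on the others. Then $\det h$ has order $r$. It lies in $\Lambda^n$ when $(q-\varepsilon)_r>n_r$.

We have $L^h\le LD_0$. If $L$ and $L^h$ were conjugate in $LD_0$, then $hx^{-1}$ would normalize $L$ for some $x\in D_0$. This would give $[hx^{-1},L]\le L\cap D=1$, so $hx^{-1}$ would be scalar on $W$. Its determinant would then be $1$, because $r\mid m$. This contradicts $\det h\ne1$, so $(*)$ holds.

*Row 2.* Let $g\in A$ act on $V_i$ as $\lambda_i$, and let $i\ne j$. As $g$ varies, the ratio $\lambda_i^{-1}\lambda_j$ runs through $\Lambda$ if $t\ge3$, and through $\Lambda^n$ if $t=2$. The group $\Lambda/\Lambda(q_0)$ is cyclic of order $(q-1)/(q_0-1)$. Consequently, for $\varepsilon=+$,
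$$\text{row 2 holds}\iff A\not\le\Lambda\hat A_V(q_0).\tag{3}$$

So we can choose $g$ with $\lambda_1^{-1}\lambda_2\notin\mathbb F_{q_0}$. Let $X=1+\operatorname{Hom}(V_1,V_2)$, let $U$ be its subgroup of matrices over $\mathbb F_{q_0}$, and put $H=UT$. Then $O_p(H^g)=U^g\ne U$. But $\langle H,H^g\rangle$ lies in $XT$, which normalizes $U=O_p(H)$. So $H$ is not pronormal.

*Rows 3 and 4.* Take $W$ of dimension $m$ for row 3. For row 4, take $W=V$ and $m=n$. Put $L=SU_m(q_0)T_W$.

Let $u\in\mathcal Q$ and $h\in\hat A_W(u)$. Then $\langle L,L^h\rangle\le SU_m(u)T_W$. If $L$ and $L^h$ are conjugate in this group, then $hx^{-1}$ normalizes $SU_m(q_0)$ for some $x\in SU_m(u)$. Taking determinants, we obtain
$$\det h\in\Lambda(q_0)\Lambda(u)^m.\tag{4}$$

For row 3, take $u=q$ and let $\det h$ generate $\Lambda_r$. The $r$-parts of $\Lambda(q_0)$ and $\Lambda^m$ are proper subgroups of the cyclic group $\Lambda_r$, so (4) fails.

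For row 4, take $u=q^{1/r}$. Then $r$ divides $u+1$, and $|\Lambda(u)_r|=|\Lambda_r|/r$ by (1). A generator $\delta$ of $(\Lambda^n)_r$ lies in $\Lambda(u)$. Its order $|\Lambda_r|/n_r$ exceeds the orders of both $\Lambda(q_0)_r$ and $(\Lambda(u)^n)_r$. So (4) fails for any $h\in\hat A_V(u)$ with $\det h=\delta$.

In both rows, $(*)$ holds.

*Row 5.* Take $W$ of dimension $3$ and $L=YT_W$. Let $h\in\hat A_W(5)$ have determinant of order $3$. Then $L$ and $L^h$ lie in $SU_3(5)T_W$, and by Lemma 2.4 they are not conjugate there. If $n=3$, then $3\mid f$, so $9\mid q+1$ and $\det h\in\Lambda^3$. Thus $(*)$ holds. $\square$

### 4.3. Pronormality in the remaining cases

Throughout this section, no row of Table 1 holds.

**Lemma 4.5.** *Let $\varepsilon=+$, and let $K$ and $R$ be as in Proposition 4.1. Then $A$ normalizes $U=K\cap R$.*

*Proof.* Let $E$ be the group of maps acting as $\pm1$ on every $V_i$. It normalizes $U$, since $e\in T$ or $-e\in T$ for each $e\in E$. By coprime action, $U$ is generated by the subgroups $C_U(E_1)$ with $|E:E_1|\le2$.

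We have $R=1+\mathfrak r$, where $\mathfrak r$ is a direct sum of spaces $\operatorname{Hom}(V_i,V_j)$, at most one for each unordered pair $\{i,j\}$. The group $E$ acts on these spaces by distinct nontrivial characters. So $U$ is generated by its intersections $1+\mathfrak u_{ij}$ with the groups $1+\operatorname{Hom}(V_i,V_j)$. Here each $\mathfrak u_{ij}$ is a $T$-invariant additive subgroup.

By (3), the elements of $A$ act on $\operatorname{Hom}(V_i,V_j)$ as scalars from $\mathbb F_{q_0}$. It remains to show that $\mathfrak u_{ij}$ is an $\mathbb F_{q_0}$-space. This is clear if $q_0=p$.

Otherwise $q_0\equiv1\pmod4$, and a generator $\zeta$ of the Sylow $2$-subgroup of $\mathbb F_q^*$ generates the field $\mathbb F_{q_0}$. The group $T$ contains all diagonal matrices of determinant $1$ with entries in $\langle\zeta\rangle$. Since $n\ne4$, those with entries $\pm1$ act by distinct characters on the lines spanned by the matrix units of $\operatorname{Hom}(V_i,V_j)$. So $\mathfrak u_{ij}$ is the sum of its intersections with these lines. Since $n\ge3$, on each such line some diagonal element of $T$ acts as multiplication by $\zeta$. The claim follows. $\square$

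**Lemma 4.6.** *Let $W$ and $L$ be as in Proposition 4.3, and let $g\in\hat A_W$ be induced by an element of $A$. Then there is $a\in\hat A_W\cap\langle L,L^g\rangle$ such that $ga^{-1}$ normalizes $L$.*

*Proof.* Put $J=\langle L,L^g\rangle$.

*Case 1: $L$ is imprimitive.* The calculation is a case of the argument of [10] for supplements to abelian normal subgroups. Take the decomposition in (I). Let $D$ consist of the maps acting on each $U_j$ as a scalar from $\Lambda$, and put $D_0=D\cap SL(W)$. Then $g\in D$, and $L$ acts on $D$ through $\mathrm{Sym}_k$. Since $\ell\ge\ell_0$, either $m$ is even or $q\equiv\varepsilon\pmod 4$. We now use the failure of row 1.

- If $W\ne V$, then $m$ is prime to $|\Lambda|$, so $D=\Lambda\times D_0$.
- If $W=V$, then $g\in D_0$, and $|\Lambda_r|$ divides $k$ for every odd prime $r$ dividing $k$.

In both cases $g\in\Lambda D_0$, and by Lemma 2.5 the $L$-module $\Lambda D_0/\Lambda$ has no trivial composition factor.

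The subgroup $B=\langle[g,x]:x\in L\rangle$ lies in $J\cap D_0$ and is $L$-invariant. The group $L$ acts trivially on $\langle g\rangle B\Lambda/B\Lambda$, so $g\in B\Lambda$. Write $g=za$ with $z\in\Lambda$ and $a\in B$. Then $a\in\hat A_W\cap J$, as required.

In the remaining cases $L$ is not imprimitive. Since $\hat A_W$ is abelian, we may assume that $b=1$ in (II) and (III).

*Case 2: $\varepsilon=+$.* Here $L=SL_m(s)T_W$. By (3), $g\in\Lambda\hat A_W(q_0)$. So $g$ normalizes $L$, and we take $a=1$.

*Case 3: $\varepsilon=-$.* The group $J$ satisfies the hypotheses of Proposition 4.3, and it is not imprimitive because it contains $L$. If $J$ is of type (III), then $|J|\le|L|$, so $L=L^g$ and we take $a=1$. We may therefore assume that $J=(SU_m(u)T_W)^c$ with $u\in\mathcal Q$ and $c\in\hat A_W$.

We claim that $L\le GU_m(u)$. This is clear if $L$ is of type (III). If $L$ is of type (II), it contains $\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$ with $\lambda$ of order $s+1$. Conjugation by $c$ does not change diagonal entries, so $\lambda\in\mathbb F(u)$. Since $\lambda$ generates the field $\mathbb F(s)$, the claim follows.

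Lemma 2.6 now applies to $c^{-1}$ and to $gc^{-1}$. It gives
$$J=SU_m(u)T_W,\qquad g=zh\quad\text{with } z\in\Lambda,\ h\in\hat A_W(u).$$
In particular, $J$ contains every element of $\hat A_W(u)$ of determinant $1$.

Suppose that $L$ is of type (II). Then $\Lambda\hat A_W(q_0)$ normalizes $L$. It suffices to prove (4), because then $h=x\nu a$ with $x\in\hat A_W(q_0)$, $\nu\in\Lambda(u)$ and $a\in\hat A_W(u)$ of determinant $1$. We check the $r$-part of (4) for each odd prime $r$. There is nothing to check if $r\nmid m$, so let $r\mid m$.

- If $W\ne V$, then $\Lambda_r\le\Lambda(q_0)$, because row 3 fails.
- If $W=V$, then $\det h=z^{-n}\in\Lambda^n\cap\Lambda(u)$. When $r\mid f$, we have $(\Lambda^n)_r\le\Lambda(q_0)$, because row 4 fails. When $r\nmid f$, identity (1) shows that $\Lambda(u)_r$ is $1$ or $\Lambda_r$. Then the $r$-part of $\Lambda^n\cap\Lambda(u)$ lies in $\Lambda(u)^n$.

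Thus (4) holds.

Finally, suppose that $L$ is of type (III). Then $n\equiv3\pmod4$. Since row 5 fails, $n=3$ and $3\nmid f$, so $|\Lambda_3|=3$. The element $\det h=z^{-3}$ of $\Lambda(u)$ has order prime to $3$, and so it lies in $\Lambda(u)^3$. Hence $g$ is a scalar multiple of an element $a\in\hat A_W\cap J$. $\square$

**Proposition 4.7.** *Every $K\in\mathcal K$ is pronormal in $G$.*

*Proof.* Write $K=UL$ as in Proposition 4.1, where $U=K\cap R$. By Proposition 1(1) and Lemma 2.2, it is enough to consider conjugation by $g\in A$. The group $J=\langle L,L^g\rangle$ belongs to $\mathcal K$ and fixes every $W_j$. Let $L_j$ and $g_j$ be the restrictions of $L$ and $g$ to $W_j$.

If $W_j$ is not compound, then $g_j$ is scalar on $W_j$ and centralizes $L$. In this case put $a_j=1$.

If $W_j$ is compound, Lemma 4.6 gives $a_j\in\hat A_{W_j}\cap\langle L_j,L_j^{g_j}\rangle$ such that $x_j=g_ja_j^{-1}$ normalizes $L_j$. Proposition 4.2, applied to $J$, shows that $a_j\in J$. Applied to $L$, it shows that
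$$[L,x_j]=[L_j,x_j]\le L_j\cap SL(W_j)\le L.$$
So $x_j$ normalizes $L$.

Hence $a=\prod_ja_j$ lies in $A\cap J$ and satisfies $L^a=L^g$. By Lemma 4.5, $K^a=UL^a=UL^g=K^g$. Finally, $a\in J\le\langle K,K^g\rangle$. $\square$

Theorem 1 follows from (2) and Propositions 4.4 and 4.7. $\square$

## 5. Proof of Theorem 2 and Corollary 1

*Proof of Theorem 2.* We may assume that $H$ contains the image $\overline T$ of $T$ in $S$. Put $M=\langle H,N_S(\overline T)\rangle$. We first show that $M$ is $\pi$-separable.

Let $K$ be the normal closure of $T$ in the preimage of $H$. By the Frattini argument, $M$ is the image of $\langle K,A\rangle$. Take $R$, $L$ and the $W_j$ from Proposition 4.1, and let $L_j$ be the group induced by $L$ on $W_j$. Each $L_j$ is a quotient of $K$, so it is $\pi$-separable. We claim that $X_j=\langle L_j,\hat A_{W_j}\rangle$ is $\pi$-separable too.

- If $W_j$ is not compound, then $\hat A_{W_j}$ is central in $X_j$.
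- If $L_j$ is of type (I), then $\hat A_{W_j}$ lies in an abelian group normalized by $L_j$.
- If $L_j$ is of type (II), then $H$ is not solvable. So $q=q_0$ by hypothesis, and $\hat A_{W_j}$ normalizes $L_j$.
- Type (III) is excluded by the hypothesis.

The claim follows. Since $\langle K,A\rangle\le R\prod_jX_j$, the group $M$ is $\pi$-separable.

By Lemma 2.7, $H=S\cap\Gamma$ for a $\pi$-maximal subgroup $\Gamma$ of $\operatorname{Aut}(S)$. The Frattini argument gives $\Gamma=HN_\Gamma(\overline T)$, so $\Gamma$ normalizes $M$. The group $\Gamma M$ is $\pi$-separable, and hence $\Gamma$ is a $\pi$-Hall subgroup of it. Therefore $H=\Gamma\cap M$ is a $\pi$-Hall subgroup of $M$.

For $g\in N_S(\overline T)$, both $H$ and $H^g$ are $\pi$-Hall subgroups of the $\pi$-separable group $\langle H,H^g\rangle\le M$, so they are conjugate in it. The proof of Proposition 1(1) now shows that $H$ is pronormal. $\square$

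*Proof of Corollary 1.* Put $Q=P_1\times\dots\times P_k$ and $B_i=N_{S_i}(P_i)/P_i$. Condition (1) is necessary, because $\mathscr P$ is closed under quotients. Assume that it holds.

If $K\ge Q$ and $K=\langle Q^K\rangle$, then $K$ is the direct product of the subgroups $\langle P_i^K\rangle\le S_i$. Each of these is pronormal in $S_i$, so $K$ is pronormal. By Proposition 1(2), it remains to decide when all subgroups of $B=B_1\times\dots\times B_k$ are pronormal in $B$.

By [8], $B_i$ is abelian unless $S_i$ is $J_1$ or a Ree group, and in those cases $B_i$ is the Frobenius group of order $21$.

Suppose that (2) fails for some $i$ and $j$. A diagonal subgroup of order $7$ in $B_i\times B_j$ is moved by an element of order $3$ in $B_i$. Together with its image it generates an abelian group, so it is not pronormal.

Suppose that (2) holds. Then either $B$ is abelian, or $B'$ has order $7$ and is a Sylow subgroup of $B$. In the latter case, a subgroup $X\le B$ either contains $B'$ and is normal, or is a Hall subgroup of the solvable normal subgroup $XB'$. In every case $X$ is pronormal. $\square$
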